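# Bottom–Tau Unification with tan β Close to Unity: Ceilings on the Superpartner and Higgs Masses

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

At small $\tan\beta$, unification of the $b$ and $\tau$ Yukawa couplings needs a top coupling near its Landau pole. With TeV superpartners the Higgs boson is then too light, and heavy scalars have been proposed as a way out. We close this route analytically for high-scale, split and intermediate spectra with one light Higgs doublet and ordinary threshold corrections. The scalar mass may lie anywhere between 1 TeV and the unification scale. For $1\le\tan\beta\le5$, unification to within 10% requires scalars lighter than $10^6$ GeV and $M_h<121$ GeV. The same ceilings hold for $\tan\beta<1$ if unification is required to within 5% and the top coupling stays perturbative.

---

The gauge couplings of the minimal supersymmetric standard model (MSSM) nearly meet at $M_X\simeq2\times10^{16}$ GeV, and they still do so when the scalars are far above the weak scale [1,2]. The simplest unified theories also predict $m_b=m_\tau$ at $M_X$ [3]. One may ask how much freedom in the spectrum this second relation leaves.

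Ananthanarayan, Babu and Shafi [4] found that it selects either large $\tan\beta$ or $1<\tan\beta\lesssim1.6$, where the top coupling $h_t$ is near its infrared quasi-fixed point [5]. On the second branch they obtained $M_h\lesssim100$ GeV, assuming $m_t\lesssim170$ GeV, $|\mu|<1$ TeV and stops below 1–2 TeV. Later refinements [6] also kept the stops near a TeV.

Heavier scalars raise $M_h$, so these limits do not settle the matter. Giudice and Romanino [2] concluded that split supersymmetry leaves $b$–$\tau$ unification at small $\tan\beta$ open, and the fixed point of that theory was studied in [7]. Elor, Hall, Pinner and Ruderman [8] gave an example with $\tan\beta\approx1$, squarks at $10^6$ GeV and a 125 GeV Higgs boson, while stressing its sensitivity to the large $h_t(M_X)$. Other studies treat limited mass ranges or moderate $\tan\beta$ [9,10], or rely on large finite corrections to $m_b$ [11].

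Here we remove the upper limits on the superpartner masses. Let $M_S$ be the scalar mass, with $\tan\beta$ defined at $M_S$. Let $R_X$ be $h_b/h_\tau$ at $M_X$, with the finite supersymmetric threshold factor taken out. Suppose that either

- **(I)** $1\le\tan\beta\le5$ and $R_X\ge0.90$, or
- **(II)** $\tan\beta\le5$, $h_t^2(M_X)\le11$ and $R_X\ge0.95$.

Under the assumptions stated next, we show that

$$M_S<10^6\ {\rm GeV}\qquad{\rm and}\qquad M_h<121\ {\rm GeV}.\tag{1}$$

Case II uses the 5% tolerance of [4] and the customary limit $h_t\le3.3$ [12]. It is needed because $\tan\beta<1$ is perturbative when $M_S$ is large.

We give the sfermions and the second Higgs doublet the common mass $M_S$. The gluino, the electroweak gauginos and the higgsinos have masses $M_3$, $M_2$ and $|\mu|$ between 1 TeV and $M_S$. With $M_\chi=\max(M_2,|\mu|)$ and $X_t=A_t-\mu\cot\beta$, we assume

$$M_3\le3M_\chi,\qquad |X_t|\le5M_\chi.\tag{2}$$

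The first condition accommodates unified gaugino masses. The second says that the symmetries which keep all the fermions light also keep $X_t$ small. It permits maximal stop mixing when $M_\chi\ge M_S/2$.

Write $\kappa=1/16\pi^2$ and $a_i=g_i^2$, with $g_1$ in $SU(5)$ normalization. Let $H=h_t^2$ above $M_S$ and $Y=y_t^2$ below it, and let $R$ be the running $b/\tau$ ratio. A dot denotes $\kappa^{-1}d/d\ln Q$. For $\tan\beta\le5$ the $b$ and $\tau$ couplings can be dropped from the beta functions. The matching conditions are

$$H_S=\frac{(1+\Delta_t)^2\,Y(M_S)}{\sin^2\beta},\qquad \frac{h_b}{h_\tau}(M_X)=(1+\Delta_R)R_X.\tag{3}$$

We leave $\Delta_R$ explicit. We assume $|\Delta_t|\le2\%$ for $M_S\ge Q_*\equiv10^6$ GeV, and $|\Delta_t|\le4\%$ below. For degenerate masses, $\tan\beta=1$ and maximal mixing, the one-loop formulae of [13] give about 1.7% at $Q_*$ and 2.6% at 1 TeV. Conversion to the $\overline{\rm DR}$ scheme lowers $R$ and raises $a_3$, so ignoring it there only weakens our bounds.

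The quartic coupling of $\lambda|\Phi|^4$ is [13]

$$\lambda(M_S)=\tfrac18g_Z^2\cos^22\beta+\kappa\tilde X\Big[3Y^2\big(1-\tfrac{\tilde X}{12}\big)+\tfrac18Yg_Z^2(3\cos2\beta-\cos^22\beta)\Big]+O(\kappa g^4),$$

where $\tilde X=X_t^2/M_S^2$ and $g_Z^2=a_2+\frac35a_1$. Maximizing over the mixing gives the following inequality with 9 in place of 11:

$$\lambda(M_S)\le\tfrac18g_Z^2\cos^22\beta+11\kappa\big(Y+\tfrac18g_Z^2|\cos2\beta|\big)^2\min(1,\tilde X/3)+0.001.\tag{4}$$

We adopt (4). The enlarged coefficient and the last term are allowances for two-loop and pure gauge corrections.

The standard model (SM) and MSSM couplings are run at two loops. The extra effects of light gauginos and higgsinos are included at one loop.

Barred quantities refer to the SM with the inputs of Huang and Zhou [14]: $M_t=172.4$ GeV, $M_h=125.10$ GeV, $\alpha_s(M_Z)=0.1179$ and $m_b(m_b)=4.18$ GeV. In Table 1, the couplings at 173.1, $10^5$ and $10^8$ GeV are theirs. The other columns follow by Simpson integration of the two-loop SM equations, anchored to those values. Between columns we interpolate these slowly varying functions.

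**Table 1.** Reference values. The last three rows are defined in Eq. (6).

| $Q$/GeV | 173.1 | $10^3$ | $10^4$ | $10^5$ | $10^6$ | $10^7$ | $10^8$ |
|---|---|---|---|---|---|---|---|
| $\bar a_1$ | .2143 | .2186 | .2246 | .2309 | .2375 | .2445 | .2520 |
| $\bar a_2$ | .419 | .408 | .393 | .380 | .367 | .356 | .344 |
| $\bar a_3$ | 1.350 | 1.110 | .901 | .759 | .656 | .577 | .516 |
| $\bar Y$ | .867 | .723 | .596 | .506 | .440 | .389 | .347 |
| $\bar\lambda$ | .1261 | .0968 | .0695 | .0499 | .0353 | .0241 | .0153 |
| $\bar R$ | 1.554 | 1.365 | 1.193 | 1.069 | .976 | .904 | .845 |
| $\bar R_g$ | | .710 | .705 | .697 | .689 | .681 | .671 |
| $\bar K$ | | .845 | .817 | .790 | .765 | .744 | .723 |
| $\bar P$ | | 1.119 | 1.044 | 1.008 | 1.000 | 1.014 | 1.052 |

We begin with the evolution above $M_S$. At one loop,

$$\dot H/H=12H-2G,\qquad \dot R/R=H-\tfrac{16}3a_3+\tfrac43a_1,\tag{5}$$

where $G=\sum\gamma_ia_i$ and $\gamma=(\frac{13}{15},3,\frac{16}3)$.

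Suppose the MSSM starts at a scale $Q$, and let $s$ be $\kappa$ times the logarithmic distance from $Q$. It ranges up to $s_X=\kappa\ln(M_X/Q)\le0.194$. Put $u_i(s)=1-2b_ia_i(Q)s$ with $b=(\frac{33}5,1,-3)$, so that $a_i(s)=a_i(Q)/u_i$. Define

$$E(s)=u_1^{13/99}u_2^3u_3^{-16/9},\qquad \frac1P=12\int_0^{s_X}E\,ds,$$

$$R_g=R(Q)\,u_3(s_X)^{-8/9}u_1(s_X)^{-10/99},\qquad K=R_g\,E(s_X)^{-1/12}.\tag{6}$$

Here $P$ is the quasi-fixed-point value of $H$, and $R_g$ is what $R_X$ would be without the top coupling. For example, at $Q_*$ one has $s_X=0.150$, and $E=1,\ .708,\ .514,\ .380,\ .284$ at five equally spaced points.

The familiar solution of (5) [15] is

$$R_X=K(H_X/H_S)^{1/12}=R_g(1-H_S/P)^{-1/12},$$

with $P$, $R_g$ and $K$ evaluated at $M_S$. We need a version that survives two-loop corrections when $H$ is large.

The two-loop additions to $\dot H/H$, $\dot R/R$ and $d(1/a_i)/ds$ are, respectively [12,16],

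$$2\kappa(-22H^2+BH+p_t),\qquad \kappa(-5H^2+\tfrac45a_1H+p_R),\qquad -2\kappa(B_i-n_iH).\tag{7}$$

Here $B=16a_3+6a_2+\frac65a_1$, $n=(\frac{26}5,6,4)$ and $B_i=\sum b_{ij}a_j$. The rows of $b_{ij}$ are $(\frac{199}{25},\frac{27}5,\frac{88}5)$, $(\frac95,25,24)$ and $(\frac{11}5,9,14)$, and

$$p_t=-\tfrac{16}9a_3^2+8a_2a_3+\tfrac{136}{45}a_1a_3+\tfrac{15}2a_2^2+a_1a_2+\tfrac{2743}{450}a_1^2,$$

$$p_R=-\tfrac{16}9a_3^2+8a_2a_3+\tfrac89a_1a_3-\tfrac45a_1a_2-\tfrac{464}{45}a_1^2.$$

The gauge couplings lie between those of the SM and those of the MSSM with $M_S=1$ TeV. On these trajectories

$$B_i\ge1.7n_i,\quad B\le21,\quad \frac{B^2}{88}+p_t\le9,\quad p_R\le1.2,\quad p_R-\frac{p_t}6\le0.5.$$

To first order, the last term in (7) changes $\int_0^s\sum k_ia_i$ by

$$\kappa\int_0^s\sum_i w_i(B_i-n_iH)\,ds',\qquad w_i=\frac{k_i}{b_i}\big[a_i(s)-a_i(s')\big],$$

and $w_i$ has the sign of $k_i$. We apply this three times, treating $H(s)$ as an arbitrary positive function.

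First take $\ln R-\frac1{12}\ln H$, for which $k=(\frac{133}{90},\frac12,-\frac{40}9)$. Its two-loop correction is $\kappa\int N\,ds$, with

$$N=-\tfrac43H^2-\big(\tfrac B6-\tfrac45a_1\big)H+p_R-\tfrac{p_t}6+\sum w_i(B_i-n_iH).$$

For $H\le1.7$ the $i=3$ term is negative. For $H\ge1.7$ it is at most $3.4a_3H$, which the first two terms outweigh. Also $w_1B_1+w_2B_2\le3$. Hence $N\le3.5$, and the correction is below $0.005$.

Next take $\ln R-I$, where $I=\int H\,ds$ and $k=(\frac43,0,-\frac{16}3)$. For $H\le1.7$ the $i=3$ term is again negative. For $H\ge1.7$ it is at most $4.5H$, which $-5H^2$ outweighs. Since $w_1B_1\le1.4$, this correction is also below $0.005$.

Finally, write $H=H_S\tilde Ee^{12I}$. Then $e^{-12I}=1-12H_S\int\tilde E\,ds$ exactly. With $k_i=-\gamma_i$,

$$\ln(\tilde E/E)=2\kappa\int_0^s\Big[-22H^2+BH+p_t+\sum w_i(B_i-n_iH)\Big]ds'.$$

For $H\le1.7$ the sum is negative, so the bracket is at most $B^2/88+p_t\le9$. For $H\ge1.7$ the bracket is negative, because $\sum n_i|w_i|\le6.2$. Thus $\tilde E\le Ee^{18\kappa s}$, and since $E$ decreases, $\int\tilde E\le1.012\int E$.

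Together these give

$$R_X\le1.005\,K\Big(\frac{H_X}{H_S}\Big)^{1/12},\qquad R_X\le1.005\,R_g\Big(1-\frac{1.012H_S}P\Big)^{-1/12}.\tag{8}$$

The second inequality holds whenever its bracket is positive.

We now turn to the theory below $M_S$. The gluino adds 2 to the one-loop coefficient $b_3$, the wino adds $\frac43$ to $b_2$, and the higgsinos add $(\frac25,\frac23)$ to $(b_1,b_2)$.

Above $M_\chi$ there are four positive gaugino–higgsino–Higgs couplings. At $M_S$ they equal $(u,d)=g_2(\sin\beta,\cos\beta)$ and $(u',d')=g'(\sin\beta,\cos\beta)$. Put $S_2=u^2+d^2$, $S_1=u'^2+d'^2$ and $\Sigma=(3S_2+S_1)/2$. The one-loop equations are [2,17]

$$\begin{aligned}
\dot Y/Y&=9Y-16a_3-\tfrac92a_2-\tfrac{17}{10}a_1+2\Sigma,\\
\dot R/R&=-\tfrac32Y-8a_3+2a_1,\\
\dot u&=u\big[\tfrac54u^2-\tfrac12d^2+\tfrac14u'^2+3Y+\Sigma-\tfrac{33}4a_2-\tfrac9{20}a_1\big]+dd'u',\\
\dot u'&=u'\big[\tfrac34u'^2+\tfrac32d'^2+\tfrac34u^2+3Y+\Sigma-\tfrac94a_2-\tfrac9{20}a_1\big]+3d'du,
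\end{aligned}\tag{9}$$

together with their images under $u\leftrightarrow d$, $u'\leftrightarrow d'$.

Let $\delta a_i=a_i-\bar a_i\ge0$ and $y=\ln(Y/\bar Y)$. The numerical constants below are rounded to cover the variation of the two-loop SM terms.

For $Q\le Q_*$ we have $\delta a_3\le0.086$, $\delta a_2\le0.026$ and $\delta a_1\le0.002$. Wherever $y<0$, it follows that $-\dot y\le7|y|+1.75$. Integration over $\kappa\ln10^3=0.0437$ gives

$$Y\ge0.91\bar Y\ge0.40.\tag{10}$$

Since $\frac54(u^4+d^4)-u^2d^2\ge\frac38S_2^2$, Eq. (9) implies

$$\frac{\dot S_2}{2S_2}\ge3Y+\tfrac{15}8S_2-\tfrac{33}4a_2-\tfrac9{20}a_1,\qquad \frac{\dot S_1}{2S_1}\ge3Y-\tfrac94a_2-\tfrac9{20}a_1.\tag{11}$$

For $Q\le Q_*$, Eq. (10) makes the second right side positive. It makes the first at least $-1.55$ whenever $S_2\ge0.39$. Running down from any $M_S\le Q_*$, we obtain

$$S_2\le0.393\,(Q_*/Q)^{0.02},\qquad S_1\le0.145,\qquad \Sigma\le\tfrac34.\tag{12}$$

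Let $\ell=\max(0,\ln(Q/M_\chi))$ and $\ell_3=\max(0,\ell-\ln3)$. By (2), the gluino has been active for at least $\ell_3$ e-folds, so $16\,\delta a_3\ge64\kappa\bar a_3^2\ell_3\ge0.174\,\ell_3$. Below $M_\chi$ we have $y\le0$. Above it, wherever $y\ge0$,

$$\dot y\le7y+1.5-0.174\,\ell_3.$$

Substitution shows that the right side of

$$y\le0.010\,\ell-0.00033\,\ell_3^2\tag{13}$$

is a supersolution, which proves (13).

Light fermions increase $P$, because $P$ grows with each $a_i$. A light gluino lowers $R_g$ and $K$. For $Q\le Q_*$, the decrease of $Y$ that it causes adds at most $1.1\int\delta a_3\,ds$ to $\ln R$, against the direct term $-8\int\delta a_3\,ds$. Light winos and higgsinos lower $1/a_2$ and $1/a_1$ by at most 0.175 and 0.035, which raises (6) by less than 0.4%. Therefore

$$P\ge\bar P\quad{\rm for\ all}\ Q,\qquad R_g\le1.004\bar R_g,\quad K\le1.004\bar K\quad{\rm for}\ Q\le Q_*.\tag{14}$$

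To reach larger scales, we differentiate (6) along the low-energy trajectory. Let $\Delta b_i\le(\frac52,\frac{25}6,4)$ be the MSSM coefficients minus the low-energy ones, and let $a_3^X=a_3/u_3(s_X)$. Dropping negative electroweak terms,

$$\begin{aligned}
\dot R_g/R_g&\le-\tfrac32Y+\tfrac23a_1-\tfrac83a_3+\tfrac{16}9\Delta b_3(a_3-a_3^X),\\
\dot K/K&\le-\tfrac32Y+\tfrac{47}{90}a_1-\tfrac{32}9a_3+\tfrac{40}{27}\Delta b_3(a_3-a_3^X),\\
\dot P/P&=12P-2G-2\sum\Delta b_i\phi_i.
\end{aligned}\tag{15}$$

Here $\phi_i=-\partial\ln P/\partial(1/a_i)$. Because $E$ decreases, $\phi_i\le\gamma_is_X\max_sa_i^2$.

Take $Q\ge Q_*$, where $a_1\le0.36$ and $0.27\le a_3\le0.75$.

- If the gluino is absent, then $a_3^X\ge\frac58a_3$ and $Y\ge0.17$.
- If it is present, then $\Delta b_3=2$, and the $a_3$ terms in each of the first two lines sum to less than $-a_3$.

In both situations $R_g$ and $K$ decrease with $Q$. The bound on $\phi_i$ also gives

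$$2\sum\Delta b_i\phi_i\le\tfrac{16}3a_3+0.9.\tag{16}$$

Hence $\bar P$ increases beyond $10^8$ GeV. With Table 1, this shows that $P\ge0.99$ everywhere.

We can now prove the ceiling on $M_S$. Suppose that $M_S\ge Q_*$. It suffices to show that

$$1.012\,H_S/P\le0.946,\tag{17}$$

for then (8) and (14) give

$$R_X\le1.01\times0.689\times(0.054)^{-1/12}<0.89,$$

which contradicts both I and II.

In case II, the first inequality in (8) gives

$$H_S\le11\,(1.01\times0.765/0.95)^{12}<0.922.$$

Together with $P\ge0.99$, this is (17).

In case I we have $\sin^2\beta\ge\frac12$, so $H_S/P\le1.02^2\,W(M_S)$ with $W=2Y/P$. First take $M_S=Q_*$. The five values of $E$ quoted above give $\phi_3>0.20$ and $\phi_2>0.05$, so the light fermions raise $P$ as well as $Y$. By (13),

$$\ln(W/\bar W)\le0.010\,\ell-0.00033\,\ell_3^2-4\kappa(0.20\,\ell_3+0.05\,\ell)<0.02$$

for every $\ell$. Thus $W(Q_*)\le0.898$, which gives (17).

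Now let $s_*=\kappa\ln(M_S/Q_*)>0$. Using (11) above $Q_*$, with the term $3Y$ dropped, shows that the bounds (12) grow by at most a factor $e^{5.5s_*}\le2.3$. Thus $\Sigma\le1.73$, and $y(Q_*)$ rises by at most $0.7s_*$, which leaves $W(Q_*)<1$.

Above $Q_*$, Eqs. (9), (15) and (16) give, as long as $W\le1$,

$$\dot W/W\le9Y-12P+\tfrac32a_2+\tfrac1{30}a_1+0.9+2\Sigma<-2.$$

It follows that $W(M_S)\le0.898\,e^{(0.7-2)s_*}\le0.898$. This proves (17), and with it the first half of (1).

We come to the Higgs mass, now with $M_S<Q_*$. Unification keeps $\tan\beta$ near unity, which limits the tree-level quartic. For $R_X\ge0.90$, the second inequality in (8) requires $H_S\ge0.92\bar P$. In case II the first inequality requires

$$H_S\le H_{\max}=11\,(1.01\bar K/0.95)^{12}.$$

Inserting these limits and (10) into (3) gives

$$1-2.36\,\frac{\bar Ye^y}{\bar P}\le\cos2\beta\le1-1.677\,\frac{\bar Y}{H_{\max}}.\tag{18}$$

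In case I the upper limit is replaced by zero. The resulting bound $|\cos2\beta|\le C$, valid in both cases, is listed in Table 2.

Below $M_S$ the quartic obeys [2,17]

$$\dot\lambda=24\lambda^2+\lambda\big(12Y+4\Sigma-9a_2-\tfrac95a_1\big)-6Y^2+\Gamma-\tfrac12X_4,\tag{19}$$

where

$$\Gamma=\tfrac98a_2^2+\tfrac9{20}a_1a_2+\tfrac{27}{200}a_1^2,\qquad X_4=5(u^4+d^4)+2u^2d^2+2(uu'+dd')^2+S_1^2.$$

Put $x=(u^2-d^2)/S_2$. The Cauchy–Schwarz inequality gives

$$X_4\le(3+2x^2)S_2^2+2S_1S_2+S_1^2.$$

Equation (9) gives $|\dot x|\le\frac74S_2+\frac34S_1\le0.9$. Since $|x(M_S)|=|\cos2\beta|$, we have $|x|\le C+0.04$ at all lower scales.

The deficit $D=\bar\lambda-\lambda$ satisfies $\dot D=UD+V$, with

$$U=24(\lambda+\bar\lambda)+12Y+4\Sigma-9a_2-\tfrac95a_1,$$

$$V=6(Y-\bar Y)(Y+\bar Y-2\bar\lambda)+\tfrac12X_4-4\Sigma\bar\lambda+\big[\bar\lambda(9\,\delta a_2+\tfrac95\delta a_1)-\delta\Gamma\big].$$

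The square bracket is never positive, because $\partial\Gamma/\partial a_2>9\bar\lambda$ and $\partial\Gamma/\partial a_1>\frac95\bar\lambda$ above 1 TeV. Therefore $V\le0$ below $M_\chi$.

Above $M_\chi$, our bound on $\frac12X_4-4\Sigma\bar\lambda$ is convex in $S_1$ and $S_2$, and it is largest when (12) is saturated. With (13), this gives $V\le V_0+0.21x^2$. For $D\ge0$ we also have $U\le U_0$. Both $V_0$ and $U_0$ are listed in Table 2.

Let $Z(Q)=\exp\int U_0\,ds$, integrated from 173.1 GeV. The interval below 1 TeV contributes 0.124 to the exponent. The tabulated values show that

$$\big[V_0(Q)+0.21(C+0.04)^2\big]\frac{Z(M_S)}{Z(Q)}\le0.37\qquad{\rm for}\ Q\le M_S,$$

with $C$ evaluated at $M_S$. Integrating the equation for $D$ therefore yields

$$D(M_S)\le Z(M_S)\max\{D(M_t),0\}+0.37\,\kappa\ell,\qquad \ell=\ln(M_S/M_\chi).\tag{20}$$

The matching condition (4) bounds $D(M_S)$ from below. By (2), $\tilde X\le25e^{-2\ell}$, so large stop mixing and a long interval of split running cannot occur together. Using $g_Z^2\le0.54$, define

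$$g=\max_\ell\Big\{11\kappa\,(\bar Ye^y+0.0675\,C)^2\min\big(1,\tfrac{25}3e^{-2\ell}\big)+0.37\,\kappa\ell\Big\}.$$

With $y\le0.01\ell$, the expression in braces increases up to $\ell=1.06$ and is convex afterwards. At the largest allowed $\ell$ it is at most 0.0162, so the maximum lies at $\ell=1.06$.

Equations (4) and (20) now give

$$D(M_t)\ge\frac{\bar\lambda-0.0675\,C^2-0.001-g}{Z}.\tag{21}$$

A decrease of $0.00206$ in $\lambda(M_t)$ lowers $M_h$ by 1 GeV [18]. This linear conversion is conservative, since $M_h$ is concave in $\lambda$. The result is the last row of Table 2. It increases with $M_S$ and is still below 121 GeV at $Q_*$, which completes the derivation of (1).

**Table 2.** The Higgs mass bound. $U_0$ and $V_0$ are functions of $Q$, and the other rows are evaluated at $Q=M_S$.

| $Q$/GeV | $10^3$ | $10^4$ | $10^5$ | $10^6$ |
|---|---|---|---|---|
| $H_{\max}$ | 3.05 | 2.03 | 1.36 | .922 |
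| $C$ | .61 | .51 | .38 | .20 |
| $U_0$ | 12.6 | 9.9 | 7.9 | 6.4 |
| $V_0$ | .10 | .24 | .31 | .34 |
| $Z$ | 1.14 | 1.34 | 1.52 | 1.69 |
| $g$ | .0440 | .0308 | .0226 | .0171 |
| $D(M_t)\ge$ | .023 | .0149 | .0108 | .0085 |
| $M_h$/GeV $<$ | 114 | 118 | 120 | 121 |

Equation (1) holds for central values of the inputs. The errors quoted in [14] amount to about $\pm0.003$ in $\bar\lambda(Q_*)$, $\pm0.7\%$ in $y_t$ and $\pm1.1\%$ in $y_b$. Propagated linearly, the first moves the Higgs ceiling by about 1 GeV. The other two move the ceiling on $M_S$ by factors of about 1.3 in case I and 2.2 in case II, each worth roughly half a GeV or less.

We thus estimate the gap to the measured Higgs mass at about three standard deviations, with all the matching allowances saturated at once. The ceilings are not claimed to be optimal.

In reverse, the measured Higgs mass implies

$$\frac{h_b}{h_\tau}(M_X)<0.90\,(1+\Delta_R)\qquad{\rm for}\ 1\le\tan\beta\le5,\tag{22}$$

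whatever the scalar mass. For $\tan\beta<1$ and $h_t^2(M_X)\le11$, the same holds with 0.95 in place of 0.90.

The split spectra suggested in [2,8] therefore do not rescue this branch. Scalars heavy enough to give 125 GeV leave the top coupling too far from its pole when $\tan\beta\ge1$. When $\tan\beta<1$, they leave a $b$–$\tau$ mismatch that no perturbative top coupling removes.

The argument does not cover a light second Higgs doublet, widely split sfermions, or spectra that violate (2). Nor does it cover a singlet contribution to the quartic, of the kind mentioned in [4]. Unification with $\tan\beta$ close to unity now requires an ingredient of this sort, or threshold corrections well beyond the one or two percent expected in this regime.
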